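\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dlog}{\mathrm{dlog}\,}

\begin{document}

\title[Congruences for regular models with isolated singularities]{Ax--Katz congruences for
regular models of varieties of Hodge type $\geq\kappa$: the case of isolated singularities}
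\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular, projective and flat scheme of relative dimension $n$ over a discrete
valuation ring of mixed characteristic $(0,p)$ with finite residue field. Assume that the generic
fibre has Hodge type $\geq\kappa$, with $2\kappa\leq n+1$, and that the special fibre has isolated
singularities. We prove that $|X(\FF_q)|\equiv 1+q+\dots+q^{\kappa-1}$ mod $q^\kappa$, provided $p$
exceeds a bound which depends only on $n$, on the ramification index and on the largest Tjurina
number. For $\kappa=1$, a theorem of Berthelot, Esnault and R\"ulling gives this for all regular
models. For $\kappa\geq2$, it is false for regular models in general. The main step is to show that
the Hodge type of the generic fibre forces each singular point to have minimal exponent
$\geq\kappa$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

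\section{Introduction and first reductions}\label{Intro}

Let $R$ be a discrete valuation ring whose fraction field $K$ has characteristic $0$ and whose
residue field $k$ is perfect of characteristic $p>0$. Let $e$ be its absolute ramification index.
If $X$ is a regular flat $R$-scheme of finite type, the completed local ring of the special fibre
$X_k$ at a closed point $x$ has the form $k(x)[[x_1,\dots,x_N]]/(f)$. The \emph{Tjurina number} of
$x$ is the length of the quotient of this ring by the partial derivatives of $f$. This article is
devoted to the following theorem.

\begin{thm}\label{Main}
For all integers $n,\tau\geq1$ there is a constant $c(n,\tau)$ with the following property. Let $X$
be a projective and flat $R$-scheme of relative dimension $n$, and let $\kappa$ be an integer with
$1\leq\kappa\leq(n+1)/2$. Assume that:
\begin{enumerate}
\item[a)] $X$ is regular.
\item[b)] $X_k$ is smooth outside finitely many points, whose Tjurina numbers are $\leq\tau$.
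\item[c)] For $a<\kappa$, the space $H^b(X_K,\Omega^a_{X_K})$ is zero if $b\neq a$, and has
dimension $1$ if $b=a$.
\end{enumerate}
If $k$ is finite and $p>c(n,\tau)\,e$, then for every finite extension $k'$ of $k$, with $q$
elements,
\begin{equation}\label{maincong}
|X(k')|\equiv 1+q+\dots+q^{\kappa-1}\mod q^\kappa .
\end{equation}
\end{thm}

Condition c) says that the primitive cohomology of $X_K$ has Hodge type $\geq\kappa$ in positive
degrees. For a smooth complete intersection in projective space, Deligne \cite{De73} computed the
Hodge type and found the exponent of the Ax--Katz theorem \cite{Ax64,Kz71}. In that case,
\eqref{maincong} holds for every complete intersection model. For an arbitrary $X_K$ it holds when
$X$ is smooth over $R$, because Newton polygons lie above Hodge polygons.

For models with bad reduction and $\kappa=1$, the congruence is the main theorem of Berthelot,
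Esnault and R\"ulling \cite{BER12}, who need neither b) nor a bound on $p$. Esnault \cite{Es06} had
obtained it earlier under a coniveau hypothesis. For $\kappa\geq2$, regularity is no longer enough,
since blowing up a rational point of $X_k$ changes the count modulo $q^2$. Theorem \ref{Main}
recovers the higher congruences when the singularities are isolated. Its constant does not depend on
the degree of $X$, on the number of singular points, or on the torsion in the cohomology of $X$. The
singular points are not assumed to be mild: we prove that they are.

The theorem falls short of a complete analogue of \cite{BER12}, and does not contain it. Section
\ref{Examples} shows that regularity, the finiteness of the singular set and the bound on $\kappa$
cannot be dropped. However, we do not know whether the bound on $p$ is necessary, and we do not make
$c(n,\tau)$ explicit. We also prove nothing about the coniveau of $X_K$, which according to the
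generalized Hodge conjecture should be the source of such congruences.

\subsection{}\label{Weighted}
Call \emph{snc model} a regular, proper and flat $R$-scheme $\sX$ whose reduced special fibre is a
strict normal crossings divisor. For $y\in\sX_k$, let $r(y)$ be the number of components through
$y$. If $k$ has $q$ elements, we set
\[
N(\sX)=\sum_{y\in\sX(k)}(1-q)^{r(y)-1}.
\]
This weighted count depends only on the generic fibre. The following statement is an easy consequence
of known results, and holds for every $p$.

\begin{prop}\label{Global}
Assume that $k$ is finite. If the generic fibre of an snc model $\sX$ is projective of dimension
$n\geq\kappa$ and satisfies condition {\rm c)}, then
$N(\sX)\equiv1+q+\dots+q^{\kappa-1}$ mod $q^\kappa$.
\end{prop}

To pass from $N(\sX)$ to $|X(k)|$, one has to resolve the singularities of $X_k$. For $p$ large with
respect to $n$ and $\tau$, we do so in Section \ref{Families} by choosing, for each singular point
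$x$, a complex hypersurface singularity with a resolution of the same shape. We write $\alpha(x)$ for
the minimal exponent of this complex singularity, that is, its smallest spectral number. The next
theorem holds for any such choice, and $k$ need not be finite in it.

\begin{thm}\label{Rigid}
Let $X$ be a proper and flat $R$-scheme of relative dimension $n$ satisfying {\rm a)} and {\rm b)},
and let $\kappa\leq(n+1)/2$ be a positive integer. Assume that $p>c(n,\tau)\,e$ and that
\[
H^{n-j}(X_K,\Omega^j_{X_K})=0\quad\text{for all }j<\kappa .
\]
Then $\alpha(x)\geq\kappa$ for every singular point $x$ of $X_k$.
\end{thm}

\noindent\textit{Proof of Theorem \ref{Main}, assuming Proposition \ref{Global} and Theorem
\ref{Rigid}.}
The hypotheses are preserved by completion and by unramified extension of $R$, so we may assume that
$R$ is complete and $k'=k$. Proposition \ref{Resol} provides an snc model $\sX\to X$, which is an
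isomorphism away from the singular points of $X_k$. For a singular point $x\in X(k)$, let $t(x)$ be
the contribution to $N(\sX)$ of the points above $x$. Then
\[
N(\sX)=|X(k)|+\sum_x\,(t(x)-1).
\]
Since $n-j\neq j$ for $j<\kappa$, Theorem \ref{Rigid} applies and gives $\alpha(x)\geq\kappa$. By
Proposition \ref{Strata} (iii), this implies $t(x)\equiv1$ mod $q^\kappa$. We conclude by Proposition
\ref{Global}. \hfill$\Box$

\subsection{}\label{Outline}
Let us explain what has to be overcome in Theorem \ref{Rigid}. Consider first a complex
degeneration. The part of the vanishing cohomology on which monodromy is not unipotent is a direct
summand of the cohomology of the nearby fibre, so condition c) controls it. The unipotent part may be
invisible on the nearby fibre, and it is exactly this part which perturbs the number of points. We
link the two parts in Section \ref{Spectra}: except for a node, the two smallest spectral numbers are
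distinct and differ by at most $2/3$, so they cannot both be integers. The proof uses the
deformation with which Dirks and Musta\c t\u a \cite{DM23} bounded the minimal exponent from above.

In mixed characteristic there is a second difficulty. The singular points contribute to the Hodge
cohomology of a semi-stable model modulo $p$, but these classes could come from torsion, and then the
generic fibre would not see them. We exclude this in Section \ref{pHodge} by studying Frobenius on the
integral log crystalline cohomology. Caruso's theorem \cite{Ca08} implies that Frobenius is divisible
by $p^\kappa$ modulo torsion. The argument of Mazur and Ogus \cite[\S8]{BO78}, applied to a direct
summand supported at the singular points, shows that it is not so divisible if $\alpha(x)<\kappa$.
The two statements are put together in Section \ref{ProofRigid}.

\medskip
\noindent\textbf{General conventions}

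1) We set $N=n+1$, and $\pi$ denotes a uniformizer of $R$.

2) A mixed Hodge structure, or a filtered $\varphi$-module, has \emph{Hodge type $\geq\nu$} if
$\gr_F^j=0$ for $j<\nu$. A weakly admissible filtered module of Hodge type $\geq\nu$ has slopes
$\geq\nu$ \cite[4.4]{Fo94}.

3) Models carry the log structure defined by their special fibre, and $\omega^j$ denotes relative
logarithmic $j$-forms.

\section{The weighted count}\label{Count}

\noindent\textit{Proof of Proposition \ref{Global}.}
We may assume that $R$ is complete. Let $V$ be the generic fibre, $j:V\to\sX$ its inclusion, and
$\ell\neq p$ a prime. By absolute purity \cite{Fu02}, the stalk of $R^aj_*\Q_\ell$ at $y\in\sX(k)$ is
$\bigwedge^a\Q_\ell(-1)^{r(y)}$. So the trace of geometric Frobenius on $(Rj_*\Q_\ell)_y$ is
$(1-q)^{r(y)}$. By proper base change and the trace formula, $(1-q)N(\sX)$ is the trace of Frobenius
on
\[
R\Gamma(V_{K^{\mathrm{nr}}},\Q_\ell)=R\Gamma\bigl(I,R\Gamma(V_{\overline K},\Q_\ell)\bigr),
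\]
where $I$ is the inertia group.

Each $H^i(V_{\overline K},\Q_\ell)$ has a Galois stable filtration such that $I$ acts on the graded
pieces $H$ through a finite group. For such a piece, $H^0(I,H)=H^I$ and $H^1(I,H)=H^I(-1)$. Hence
$N(\sX)$ is the average of
\[
\sum_i(-1)^i\,\mathrm{Tr}\bigl(w\mid H^i(V_{\overline K},\Q_\ell)\bigr)
\]
over the liftings $w$ of Frobenius to the Weil group.

By Ochiai's theorem \cite[Th.~D]{Oc99}, this alternating sum is unchanged if
$H^i(V_{\overline K},\Q_\ell)$ is replaced by the Weil group representation $D^i$ attached to
$D_{\mathrm{pst}}(H^i(V_{\overline K},\Q_p))$. So $N(\sX)$ is the alternating sum of the eigenvalues
of Frobenius on the spaces $(D^i)^I$.

For $a<\kappa$, the $a$-th power of the hyperplane class spans a direct summand $\Q_p(-a)$ of
$H^{2a}(V_{\overline K},\Q_p)$, which contributes $q^a$. By c) and the comparison theorem
\cite{Ts99}, the rest of the cohomology gives weakly admissible modules of Hodge type $\geq\kappa$.
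Its eigenvalues are therefore divisible by $q^\kappa$ in $\overline\Z_p$. \hfill$\Box$

\section{The two smallest spectral numbers}\label{Spectra}

\subsection{}\label{Recall}
Let $f\in\C\{x_1,\dots,x_N\}$ define an isolated singularity. The reduced cohomology $\Phi$ of its
Milnor fibre is concentrated in degree $n$, and carries a mixed Hodge structure \cite{St77}. The
eigenvalues of monodromy decompose it as $\Phi_1\oplus\Phi_{\neq1}$. The spectrum of $f$ is a
multiset of rational numbers in $(0,N)$, stable under $\beta\mapsto N-\beta$. For $j\in\Z$,
\begin{equation}\label{hodgesp}
\begin{aligned}
\dim\gr_F^j\Phi_1&=\text{multiplicity of the spectral number }j,\\
\dim\gr_F^j\Phi_{\neq1}&=\text{number of spectral numbers in }(j,j+1).
\end{aligned}
\end{equation}
Let $\alpha(f)$ be the smallest spectral number. We will use the following results.
\begin{enumerate}
\item[(i)] The spectrum of $f(x)+g(y)$ consists of the sums of a spectral number of $f$ and one of $g$
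\cite{SS85}. That of $y^d$ is $\{1/d,\dots,(d-1)/d\}$.
\item[(ii)] The spectrum is constant in a connected family with constant Milnor number \cite{Va82}.
\item[(iii)] For every real $\beta$, a singular point of a small deformation of $f$ has at most as
many spectral numbers $\leq\beta$ as $f$ \cite{St85}.
\item[(iv)] The spectral number $\alpha(f)$ has multiplicity one \cite[Rem.~3.11]{Sa91}.
\item[(v)] If the restriction $h$ of $f$ to a hyperplane has an isolated singularity, then
$\alpha(h)\leq\alpha(f)$ \cite[Th.~E]{MP20}.
\end{enumerate}

\begin{prop}\label{Gap}
If $f$ is not a node, it has a spectral number $\beta$ with $\alpha(f)<\beta\leq\alpha(f)+2/3$.
\end{prop}

\begin{proof}
By the splitting lemma and (i), we may assume that $f$ has multiplicity $d\geq3$. The case of one
variable is clear. Otherwise, choose general linear coordinates, and put $x=x_N$ and $h=f|_{x=0}$.
Let $\mu'$ be the Milnor number of $h$.

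The polar curve $\Gamma=\{\partial_1f=\dots=\partial_{N-1}f=0\}$ has intersection number $\mu'$ with
$\{x=0\}$. By a theorem of Teissier \cite[Th.~1]{Te77}, it is transversal to this hyperplane. This
means that, on each branch of $\Gamma$, the function $x$ has the same order as the maximal ideal
$\fm$. As $\partial_Nf\in\fm^{d-1}$, the function $\partial_Nf+d\,t\,x^{d-1}$ has the same order as
$x^{d-1}$ on each branch, for all $t\in\C$ outside a finite set $T$. For these $t$, the Milnor number
of $f+tx^d$ is $(d-1)\mu'$.

Following \cite{DM23}, consider the family
\[
F_s=f(x_1,\dots,x_{N-1},sx)+x^d .
\]
For $s\neq0$ it is isomorphic to $f+s^{-d}x^d$, and $F_0=h+x^d$ also has Milnor number $(d-1)\mu'$. By
(ii), $f+tx^d$ has the same spectrum as $h+x^d$ for all $t\notin T$. By (i), this spectrum contains
$\alpha(h)+1/d$ and $\alpha(h)+2/d$.

Now let $t$ tend to $0$. By (iii) and (v), $f$ has at least two spectral numbers
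$\leq\alpha(f)+2/d$. By (iv), one of them is $>\alpha(f)$.
\end{proof}

\begin{cor}\label{Detect}
Let $\kappa\leq N/2$ be an integer. If $\alpha(f)<\kappa$, then $\gr_F^j\Phi_{\neq1}\neq0$ for some
$j<\kappa$.
\end{cor}

\begin{proof}
By \eqref{hodgesp}, we need a spectral number $<\kappa$ which is not an integer. If $\alpha(f)$ is not
an integer, we are done. Otherwise $\alpha(f)\leq\kappa-1$. A node has $\alpha=N/2$, so $f$ is not a
node, and the number $\beta$ of Proposition \ref{Gap} is suitable.
\end{proof}

This already gives the complex analogue of Theorem \ref{Rigid}.

\begin{cor}\label{Complex}
Let $Z\to\Delta$ be a projective morphism from a complex manifold of dimension $n+1$ to a disc, smooth
outside finitely many points of $Z_0$. Let $\kappa\leq(n+1)/2$. If $H^{n-j}(Z_t,\Omega^j)=0$ for
$t\neq0$ and $j<\kappa$, then all singular points of $Z_0$ have minimal exponent $\geq\kappa$.
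\end{cor}

\begin{proof}
The non-unipotent part of the limit mixed Hodge structure on $H^n(Z_t)$ is the sum of the
$\Phi_{\neq1}$ \cite[\S3]{St77}, and the limit Hodge filtration has the same ranks as the Hodge
filtration of $Z_t$. Apply Corollary \ref{Detect}.
\end{proof}

By \cite{JKSY22,MOPW23}, the conclusion means that $Z_0$ is $(\kappa-1)$-Du Bois. The influence of such
singularities on the nearby Hodge numbers has been studied by Kerr and Laza \cite{KL20} and by Friedman
and Laza \cite{FL24}. We will also need the following standard fact.

\begin{lem}\label{Link}
If $n\geq2$ and $\alpha(f)\geq\kappa$, the link $L$ of $\{f=0\}$ is connected, and $H^i(L)$ has Hodge
type $\geq\kappa-1$ for $i>0$.
\end{lem}

\begin{proof}
The link is $(n-2)$-connected, and $H^{2n-1}(L)=\Q(-n)$ with $n\geq\kappa$. The two remaining groups
lie in an exact sequence of mixed Hodge structures \cite{St83}
\[
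0\to H^{n-1}(L)\to\Phi^\vee(-n)\to\Phi\to H^n(L)\to0 .
\]
By \eqref{hodgesp} and the symmetry of the spectrum, the dimension of $\gr_F^j$ counts the spectral
numbers in $[j,j+1)$ for $\Phi$, and those in $(j,j+1]$ for $\Phi^\vee(-n)$. Both vanish for
$j<\kappa-1$.
\end{proof}

\section{Singularities with bounded Tjurina number}\label{Families}

In this section we spread out the resolutions of complex singularities, and then transplant them to
regular $R$-schemes. For each integral scheme $S$ of finite type and flat over $\Z$, we fix an embedding
of its function field into $\C$. The subscript $\C$ denotes the corresponding fibre. To \emph{shrink} $S$
is to replace it by a dense open subset.

\begin{lem}\label{Spread}
Let $Z$ be a smooth $S$-scheme, and $C=\sum C_i\subset Z$ a relative strict normal crossings divisor,
projective over $S$. Assume that the link $L$ of $C_\C$ in $Z_\C$ is connected, and that $H^i(L)$ has
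Hodge type $\geq\nu$ for $i>0$. Then, after shrinking $S$, every $s\in S(\FF_q)$ satisfies
\[
\sum_{y\in C_s(\FF_q)}(1-q)^{\rho(y)}\equiv1\mod q^\nu ,
\]
where $\rho(y)$ is the number of $C_i$ containing $y$.
\end{lem}

\begin{proof}
Put $C_I=\bigcap_{i\in I}C_i$. The weight graded pieces of $H^*(L)$ are the cohomology of the complex
\cite{Du83}
\begin{multline*}
\cdots\to\bigoplus_{|I|=2}H^{*-4}(C_I)(-2)\to\bigoplus_iH^{*-2}(C_i)(-1)\\
\to\bigoplus_iH^*(C_i)\to\bigoplus_{|I|=2}H^*(C_I)\to\cdots,
\end{multline*}
in which $\bigoplus_iH^*(C_i)$ sits in degree $0$. The differentials are built from restrictions, Gysin
maps and the Chern classes of the normal bundles of the $C_i$. So this complex also exists in the
relative de Rham and Hodge cohomology over $S$. Shrink $S$ so that it is smooth over $\Z$, and so that
the terms and the cohomology of the Hodge version are locally free and commute with base change.

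Lift $s$ to a point with values in $W(\FF_q)$. After inverting $p$, the de Rham version at this point is
the crystalline version at $s$. It is thus a complex of weakly admissible filtered $\varphi$-modules.
These form an abelian category with strict morphisms \cite[4.4]{Fo94}. So its cohomology is weakly
admissible, with the Hodge numbers of $H^*(L)$. The class $1$ is fixed by Frobenius, and the rest of the
cohomology has slopes $\geq\nu$. On the other hand, the alternating sum of the traces of Frobenius on
the terms of the complex is
\[
\sum_{I\neq\emptyset}(-1)^{|I|-1}(1-q^{|I|})\,|C_{I,s}(\FF_q)|=\sum_{y\in C_s(\FF_q)}(1-q)^{\rho(y)} .
\qedhere
\]
\end{proof}

\subsection{}\label{Setup}
Fix $n$ and $\tau$. Consider the affine space over $\Z$ of polynomials $g$ in $N$ variables, of degree
$\leq2\tau$ and without terms of degree $\leq1$. Let $U$ be the locus where the Tjurina number at the
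origin is $\leq\tau$. It is open, since by Nakayama's lemma the condition can be tested modulo
$\fm^{\tau+1}$.

Let $S\subset U$ be a locally closed integral subscheme, flat over $\Z$, and let $g$ be the universal
polynomial on it. A \emph{resolution over $S$} is a blowing up $P\to B$ of an open neighbourhood $B$ of
the zero section of $\A^N_S$, along a subscheme supported on this section, with the following
properties. The scheme $P$ is smooth over $S$. The divisor of $g$ on $P$ is
\[
D=\sum_{i\geq0}N_iE_i,\qquad N_0=1,
\]
where $\sum E_i$ is a relative strict normal crossings divisor and the $N_i$ are invertible on $S$.
Finally, $E=\sum_{i\geq1}E_i$ is the reduced inverse image of the zero section. Note that $N_i\geq2$ for
$i\geq1$.

Along $E$, the section $\dlog g$ of $\Omega^1_{P/S}(\log D)$ has no zero. For $0<s<1$, let $D_s\subset E$
be the sum of the $E_i$ with $sN_i\in\Z$, and put
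\[
\sF^j_s=\textstyle\bigwedge^j\bigl(\Omega^1_{P/S}(\log D)/\dlog g\bigr)\otimes\sO_P(\lfloor sD\rfloor)
\big|_{D_s}.
\]
Only finitely many of these sheaves are non-zero. For $\bar g\in S(\FF_q)$, put
\[
t(\bar g)=\sum_{y\in E_{\bar g}(\FF_q)}(1-q)^{r(y)-1},
\]
where $r(y)$ is the number of $i\geq0$ with $y\in E_i$. We write $\alpha(S)=\alpha(g_\C)$.

\begin{prop}\label{Strata}
There are an integer $c_0\geq1$ and finitely many subschemes $S\subset U$ as above, smooth over $\Z$,
covering $U[1/c_0]$ and endowed with resolutions, such that the following holds for every field-valued
point $\bar g$ of $S$.
\begin{enumerate}
\item[(i)] $H^b(D_{s,\bar g},\sF^j_s)=0$ for $b+j\neq n$.
\item[(ii)] If $\kappa$ is an integer with $\alpha(S)<\kappa\leq N/2$, then
$H^{n-j}(D_{s,\bar g},\sF^j_s)\neq0$ for some $s$ and some $j<\kappa$.
\item[(iii)] If $\kappa$ is an integer with $1\leq\kappa\leq\alpha(S)$ and $\bar g\in S(\FF_q)$, then
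$t(\bar g)\equiv1$ mod $q^\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
By noetherian induction on $U_\Q$, it suffices to obtain these properties after shrinking a given $S$. A
resolution exists at the generic point by Hironaka's theorem, and it spreads out. We may also assume that
the cohomology of the $\sF^j_s$ is locally free and commutes with base change. Then (i) and (ii) can be
checked over $\C$.

There, the $\sF^j_s$ are the graded pieces, for the Hodge filtration, of the non-unipotent part of
Steenbrink's complex of nearby cycles. Hence \cite[\S\S2--3]{St77}
\[
\bigoplus_sH^b(D_{s,\C},\sF^j_s)\simeq
\begin{cases}\gr_F^j\Phi_{\neq1}&\text{if }b+j=n,\\0&\text{otherwise.}\end{cases}
\]
This gives (i), and (ii) follows from Corollary \ref{Detect}.

For (iii), let $\rho(y)$ be the number of $i\geq1$ with $y\in E_i$. Let $\Sigma$ and $\Sigma_0$ be the sums
of $(1-q)^{\rho(y)}$ over the $\FF_q$-points of $E_{\bar g}$ and of $(E\cap E_0)_{\bar g}$ respectively.
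Then
\[
(1-q)\,t(\bar g)=\Sigma-q\,\Sigma_0 .
\]
The link of $E$ in $P$ is a sphere with top cohomology $\Q(-N)$. So, after shrinking $S$, Lemma
\ref{Spread} gives $\Sigma\equiv1$ mod $q^N$. This settles the case $\kappa=1$. If $\kappa\geq2$, then
$n\geq3$, and the link of $E\cap E_0$ in $E_0$ is the link of the singularity. Lemmas \ref{Link} and
\ref{Spread} give $\Sigma_0\equiv1$ mod $q^{\kappa-1}$. Thus $(1-q)\,t(\bar g)\equiv1-q$ mod $q^\kappa$.
\end{proof}

\begin{prop}\label{Resol}
Assume that $R$ is complete and $p>c_0$. Let $X$ be a flat $R$-scheme of finite type and relative
dimension $n$ satisfying {\rm a)} and {\rm b)}, and let $x$ be a singular point of $X_k$. There exist one
of the schemes $S$, a point $\bar g\in S(k(x))$, and a blowing up $\sX\to X$ along a subscheme supported
at $x$, such that:
\begin{enumerate}
\item[(i)] $\sX$ is regular, and its reduced special fibre has strict normal crossings above $x$.
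\item[(ii)] The reduced inverse image of $x$ is $E_{\bar g}$. Near it, the divisor of $\pi$ is
$\sum_{i\geq0}N_iE'_i$, with $E'_i$ regular, and the pair $(\sO(E'_i),1)$ restricts on $E_{\bar g}$ to
$(\sO(E_i),1)$.
\item[(iii)] The restrictions to $E_{\bar g}$ of $\omega^1_{\sX/R}$ and of
$\Omega^1_{P/S}(\log D)/\dlog g$ are isomorphic.
\end{enumerate}
\end{prop}

We then set $\alpha(x)=\alpha(S)$. If $R$ is not complete, we first complete it. When $k$ is finite and
$x$ is rational, (ii) shows that the number $t(x)$ of Section \ref{Intro} is $t(\bar g)$.

\begin{proof}
An $\fm_x$-primary ideal can be specified in the completed local ring. So we may replace $R$ by its
unramified extension with residue field $k(x)$, and assume that $x$ is rational.

Write $\widehat\sO_{X_k,x}=k[[x_1,\dots,x_N]]/(f)$ with $f\in\fm^2$. Let $J$ be the Jacobian ideal of $f$,
and $\bar g$ the truncation of $f$ in degrees $\leq2\tau$. As $\fm^\tau\subset(f)+J$, we have
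$\bar g-f\in\fm f+\fm J^2$. So, up to a unit, $\bar g=f+\sum h_{ij}\partial_if\partial_jf$ with
$h_{ij}\in\fm$. By Taylor's formula and Hensel's lemma, this series is obtained from $f$ by a substitution
$x_i\mapsto x_i+\sum_ja_{ij}\partial_jf$ with $a_{ij}\in\fm$, which is an automorphism. We may therefore
assume that $f=\bar g$.

The polynomial $\bar g$ is a point of some $S$, and it lifts to $g\in S(R)$ because $S$ is smooth. Lifting
the coordinates, we get $\widehat\sO_{X,x}=R[[x_1,\dots,x_N]]/(g-u\pi)$ for some series $u$. Since $X$ is
regular and $g$ has order $\geq2$, $u$ is a unit. By Artin approximation, there are an \'etale
neighbourhood $V$ of $x$ with trivial residue extension, and a regular system of parameters
$x_1,\dots,x_N$ on $V$, such that $g(x_1,\dots,x_N)=u\pi$ for a unit $u$ on $V$. After shrinking $V$,
these parameters define an unramified morphism $V\to B_R$, under which only $x$ maps to the zero section.
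Let $\widetilde V=V\times_{B_R}P_R$.

Let $y$ be a closed point of $\widetilde V$ above $x$. The local ring of $P_R$ at $y$ has regular
parameters $\pi,z_1,\dots,z_N$ such that $g$ is a unit times a monomial of degree $\geq2$ in the $z_i$.
After completion, $\widetilde V$ is defined by $g-u\pi$. Hence it is regular at $y$, with parameters
$z_1,\dots,z_N$, and $\pi$ is a unit times the same monomial. In particular $\pi$ vanishes on the inverse
image of $E_R$, which is therefore $E_{\bar g}$. This is a divisor of $\widetilde V$, so $\widetilde V$ is
the blowing up of $V$ along the inverse image of the ideal which defines $P$. That ideal is
$\fm_x$-primary, and we let $\sX$ be the corresponding blowing up of $X$. This proves (i) and (ii).

As the $N_i$ are prime to $p$, $\widetilde V$ is log smooth over $R$ along $E_{\bar g}$. The morphism
$\widetilde V\to P_R$ is unramified and strict, so the pull-back of $\Omega^1_{P/S}(\log D)$ surjects onto
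$\omega^1_{\widetilde V/R}$. This surjection sends $\dlog g$ to $du/u$, which is a linear combination of
the $dx_i$. Since the $x_i$ vanish on $E$, the $dx_i$ vanish on $E$ as logarithmic forms. We obtain a
surjection between the two sheaves in (iii). Both are locally free of rank $n$, so it is an isomorphism.
\end{proof}

\section{Application of integral $p$-adic Hodge theory}\label{pHodge}

In this section, $R'$ is a complete discrete valuation ring of mixed characteristic, with residue field
$k$, fraction field $K'$ and ramification index $e'$. We fix a proper semi-stable $R'$-scheme $\sY$ of
relative dimension $n$. Let $Y$ be its log special fibre, $W=W(k)$, and let $H^i(Y/W)$ be the log
crystalline cohomology of Hyodo and Kato \cite{HK94}, with its Frobenius $\varphi$.

\subsection{}\label{Caruso}
Choose a uniformizer of $R'$, with Eisenstein polynomial $Q\in W[u]$. Let $\sS$ be the $p$-adic completion
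of the divided power envelope of $W[u]\to R'$, with $\varphi(u)=u^p$. Then $\varphi(Q)$ is $p$ times a
unit. For $a\geq1$, write $H^i_a(-)$ for the log crystalline cohomology of $\sY\otimes\Z/p^a$ over
$\sS/p^a$. The coefficients will be the structure sheaf $\sO$, the divided powers $J^{[r]}$ of its canonical
ideal, and their quotients.

Caruso has proved that, if $e'r<p-1$ and $i<r$, then $H^i_a(\sO)$ is a torsion Breuil module with filtration
$H^i_a(J^{[r]})$ \cite[Th.~4.1.24 and Th.~4.2.1]{Ca08}. We only use the following parts of this statement.
\begin{enumerate}
\item[(C1)] The map $H^i_a(J^{[r]})\to H^i_a(\sO)$ is injective, and $\varphi$ sends its image into
$p^rH^i_a(\sO)$.
\item[(C2)] The $\sS$-module $H^i_a(\sO)$ is a finite direct sum of modules $\sS/p^b$.
\end{enumerate}

\begin{prop}\label{Divisible}
Assume that $e'(2n+1)<p-1$. Let $\kappa\leq n$ be such that $H^{n-j}(\sY_{K'},\Omega^j)=0$ for $j<\kappa$.
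Then $\varphi$ is divisible by $p^\kappa$ on $H^n(Y/W)/\mathrm{torsion}$.
\end{prop}

\begin{proof}
Take $r=2n+1$, so that (C1) and (C2) hold in all degrees $i\leq2n$. The cohomology of $Y$ over $W_a$ is
obtained from that of $\sY$ by derived base change along the map $\sS/p^a\to W_a$ which sends $u$ to $0$.
The modules $\sS/p^b$ have no higher Tor with $W_a$, since $\sS/p^a$ and $W_a$ are flat over $\Z/p^a$. So
(C2) implies that $H^n_a(\sO)\to H^n(Y/W_a)$ is surjective.

By the filtered Poincar\'e lemma, $H^n_a(\sO/J^{[\kappa]})$ has a filtration, of length independent of $a$,
whose graded pieces are subquotients of the groups $H^{n-j}(\sY\otimes\Z/p^a,\omega^j)$ with $j<\kappa$. By
hypothesis, these groups are killed by a power of $p$ independent of $a$. Choose $b$ such that $p^b$ kills
$H^n_a(\sO/J^{[\kappa]})$ for all $a$.

Let $x\in H^n(Y/W)$ and $a>b$. Lift the image of $x$ in $H^n(Y/W_a)$ to $y\in H^n_a(\sO)$, and put
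$z=Q^{r-\kappa}y$. Multiplication by $Q^{r-\kappa}$ sends $J^{[\kappa]}$ into $J^{[r]}$. So $p^bz$ maps to
zero in $H^n_a(\sO/J^{[r]})$, and is the image of some $w\in H^n_a(J^{[r]})$.

Consider the exact sequences
\[
H^{n-1}_b(-)\to H^n_{a-b}(-)\xrightarrow{\ \iota\ }H^n_a(-)\to H^n_b(-)
\]
for $\sO$ and $J^{[r]}$, where $\iota$ is induced by multiplication by $p^b$. The reduction of $w$ modulo
$p^b$ maps to zero in $H^n_b(\sO)$, so it vanishes by (C1). Thus $w=\iota(w')$ with
$w'\in H^n_{a-b}(J^{[r]})$. Denote reduction modulo $p^{a-b}$ by a bar. Then $\iota(\bar z)=p^bz$, so
$\bar z-w'$ lies in the kernel of $\iota$ on $H^n_{a-b}(\sO)$. This kernel is killed by $p^b$. Hence
\[
p^bQ^{r-\kappa}\bar y=p^bw'\quad\text{in }H^n_{a-b}(\sO).
\]

Applying $\varphi$ and (C1), we find that the image of $p^{b+r-\kappa}\varphi(x)$ in $H^n(Y/W_{a-b})$ is
divisible by $p^{b+r}$. These modules have finite length, so we may pass to the limit over $a$. We get
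$p^{b+r-\kappa}\varphi(x)\in p^{b+r}H^n(Y/W)$, which proves the proposition.
\end{proof}

The next statement goes in the opposite direction. Let $G$ be a finite group of order prime to $p$, acting
compatibly on $\sY$ and $R'$, and trivially on $k$. Let $\varepsilon=1-|G|^{-1}\sum_{\sigma\in G}\sigma$.

\begin{prop}\label{Mazur}
Assume that $\varepsilon H^b(Y,\omega^j_Y)=0$ for $b+j\neq n$. Then $M=\varepsilon H^n(Y/W)$ is a free
$W$-module. If $\varepsilon H^{n-j}(Y,\omega^j_Y)\neq0$, then $\varphi(M)\not\subset p^{j+1}M$.
\end{prop}

\begin{proof}
Let $C$ be the logarithmic de Rham--Witt complex of $Y$. It is $p$-torsion free and $G$-equivariant, it
computes $H^*(Y/W)$, and $C/p$ is quasi-isomorphic to $\omega^\bullet_Y$ \cite[\S4]{HK94}. Let
$\eta\subset C$ be the subcomplex given by
\[
\eta^i=\{x\in p^iC^i:\ dx\in p^{i+1}C^{i+1}\}.
\]
The Cartier isomorphism identifies $\mathcal H^i(C/p)$ with $\omega^i_Y$, and implies that $\varphi$ induces
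a quasi-isomorphism $C\to\eta$ (see \cite[8.20]{BO78}, and \cite{HK94,Lo02} for the logarithmic case).

By hypothesis, $\varepsilon R\Gamma(Y,C/p)$ is concentrated in degree $n$. So the perfect complex
$\varepsilon R\Gamma(Y,C)$ is the free module $M$ placed in degree $n$. Likewise, each
$\varepsilon R\Gamma(Y,\tau_{\leq i}(C/p))$ is concentrated in degree $n$. Its cohomology is a subspace $M_i$
of $M/pM$, and $M_j\neq0$.

Put $F^i=\eta\cap p^iC$. Division by $p^i$ identifies $F^i/F^{i+1}$ with $\tau_{\leq i}(C/p)$, and $F^i=p^iC$
for $i>n$. By descending induction, every $\varepsilon R\Gamma(Y,F^i)$ is concentrated in degree $n$. Hence
$\varepsilon H^n(Y,F^j)\to M_j$ is surjective. Take a class with non-zero image. Its image in $M$ lies in
$p^jM$ but not in $p^{j+1}M$. As $F^j\subset\eta$, it also lies in $\varphi(M)$.
\end{proof}

\section{Proof of the theorem on minimal exponents}\label{ProofRigid}

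\subsection{}\label{Constant}
We first define the constant. For each of the schemes $S$ of Proposition \ref{Strata} and each $m\geq1$,
consider the simplex
\[
\sigma_{S,m}=\Bigl\{(v_i)_{i\geq0}:\ v_i\geq0,\ \sum N_iv_i=m\Bigr\}.
\]
It is a lattice simplex when all the $N_i$ divide $m$. By \cite[Ch.~III]{KKMS73}, it has a unimodular
triangulation for some such $m$, and then for all multiples of this $m$. We fix one $m$ which works for all
$S$, together with these triangulations, and set
\[
c(n,\tau)=\max\{c_0,\ (2n+1)m+1\}.
\]
The inequality $p>c(n,\tau)\,e$ implies $p>c_0$, $p>m$ and $em(2n+1)<p-1$.

\subsection{}\textit{Proof of Theorem \ref{Rigid}.}
We may assume that $R$ is complete. Let $\sX\to X$ be obtained by applying Proposition \ref{Resol} at every
singular point $x$ of $X_k$, with the chosen data $S_x$ and $\bar g_x$. It is an snc model, log smooth over
$R$. After an unramified extension, we may assume that all these points are rational, and that $R$ contains
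the $m$-th roots of unity.

Let $R'=R[\varpi]$ with $\varpi^m=\pi$, and let $G=\mu_m$ be its Galois group. Let $\sX'$ be the
normalization of $\sX\otimes_RR'$, and $h:\sX'\to\sX$ the projection. Writing $D$ for the divisor of $\pi$ on
$\sX$, we have \cite[\S3]{EV92}
\[
h_*\sO_{\sX'}=\bigoplus_{a=0}^{m-1}\varpi^a\,\sO_\sX(\lfloor aD/m\rfloor),\qquad
\omega^j_{\sX'/R'}=h^*\omega^j_{\sX/R}.
\]
For $0<a<m$ and $s=a/m$, the summand of index $a$ in $h_*(\sO_{\sX'}/\varpi)$ is therefore
\[
\sO_\sX(\lfloor aD/m\rfloor)\big/\sO_\sX(\lfloor(a-1)D/m\rfloor).
\]
This is the restriction of $\sO_\sX(\lfloor sD\rfloor)$ to the sum of the components whose multiplicity $N_i$
satisfies $sN_i\in\Z$. The strict transform of $X_k$ has multiplicity $1$, so all these components lie above
singular points.

The triangulations chosen in \ref{Constant} define a proper $G$-equivariant toroidal modification
$\nu:\sY\to\sX'$ such that $\sY$ is semi-stable over $R'$ (\cite{KKMS73}; see \cite{SaT04} for log smooth
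schemes over a discrete valuation ring). The modifications attached to different singular points have
disjoint centres, so they can be made independently. We have $\omega^j_{\sY/R'}=\nu^*\omega^j_{\sX'/R'}$ and
$R\nu_*\sO_\sY=\sO_{\sX'}$ \cite[11.3]{Ka94}. As both schemes are flat over $R'$, the last equality persists
modulo $\varpi$. Combining this with Proposition \ref{Resol} (ii) and (iii), we get
\begin{equation}\label{local}
\varepsilon H^b(Y,\omega^j_Y)\simeq\bigoplus_x\ \bigoplus_{0<s<1}H^b(D_{s,\bar g_x},\sF^j_s).
\end{equation}

By Proposition \ref{Strata} (i), these groups vanish for $b+j\neq n$. So $M=\varepsilon H^n(Y/W)$ is free, by
Proposition \ref{Mazur}. The generic fibre of $\sY$ is $X_{K'}$, and $e'=em$. Hence Proposition
\ref{Divisible} applies, and gives $\varphi(M)\subset p^\kappa M$.

Suppose that $\alpha(x)<\kappa$ for some $x$. By Proposition \ref{Strata} (ii) and \eqref{local}, there is
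$j<\kappa$ with $\varepsilon H^{n-j}(Y,\omega^j_Y)\neq0$. Then Proposition \ref{Mazur} gives
$\varphi(M)\not\subset p^{j+1}M$, a contradiction. \hfill$\Box$

\medskip
This also ends the proof of Theorem \ref{Main}.

\section{Examples}\label{Examples}

In the first three examples the generic fibre has the Hodge numbers of $\PP^n$, and $p$ can be taken
arbitrarily large with $e=1$.

\subsection{}\textit{The singularities must be isolated.}
Let $n\geq3$, and let $X$ be the blowing up of $\PP^n_R$ at a rational point of its special fibre. Then $X$ is
regular, and $|X(k)|=2\,|\PP^n(k)|-1\equiv1+2q$ mod $q^2$.

\subsection{}\textit{Regularity cannot be dropped.}
Let $n\geq3$, $R=\Z_p$ with $p\equiv1$ mod $n+1$, and $h=x_0^{n+1}+\dots+x_n^{n+1}$. Let $X$ be the
hypersurface $py=h$ in the weighted projective space $\PP(1,\dots,1,n+1)$. Its generic fibre is $\PP^n$. Its
special fibre is a cone over the Fermat hypersurface $Z=\{h=0\}$, and is singular only at the vertex. So
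$|X(\FF_p)|=1+p\,|Z(\FF_p)|$.

The coefficient of $(x_0\cdots x_n)^{p-1}$ in $h^{p-1}$ is a multinomial coefficient prime to $p$. Thus $Z$
has non-zero Hasse invariant, and $|Z(\FF_p)|\not\equiv1$ mod $p$. So \eqref{maincong} fails for $\kappa=2$.

\subsection{}\textit{The bound on $\kappa$ is needed.}
Let $n$ be odd, and let $X\subset\PP^{n+1}_R$ be the quadric
\[
x_1x_2+x_3x_4+\dots+x_nx_{n+1}=\pi x_0^2 .
\]
It is regular, and its special fibre has a single node. One finds $|X(k)|=|\PP^n(k)|+q^{(n+1)/2}$.

\subsection{}\textit{The bound on the minimal exponent is attained.}
Let $n+1=\kappa d$ with $d\geq2$ prime to $p$, and let $X\subset\PP^{n+1}_R$ be the hypersurface
$x_1^d+\dots+x_{n+1}^d=\pi x_0^d$. It is regular, and its generic fibre satisfies c) by \cite{De73}. Its
special fibre has one singular point. By \ref{Recall} (i), the complex singularity with the same equation has
minimal exponent $(n+1)/d=\kappa$.

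\end{document}
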